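# A short proof of the Krause–Roos theorem on discrete Stein–Wainger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krause and Roos proved that the discrete singular integral, maximally modulated by the phases $\lambda|y|^{2d}$, is bounded on $\ell^2(\mathbb Z^n)$. We give a short proof. The operator is dominated pointwise by a sum of maximal modulated averages, and one $TT^*$ argument bounds these averages. We do not use a circle-method approximation of the multiplier, oscillatory integrals, the Rademacher–Menshov inequality or the real-variable Stein–Wainger theorem. A brief addendum gives the $\ell^p$ bounds, $1<p<\infty$, without Ionescu–Wainger theory.

## 1. Introduction

Let $n,d\ge1$ be integers. Let $K=\mathrm{p.v.}\,\Omega(y)|y|^{-n}$, where $\Omega$ is smooth on $\mathbb R^n\setminus\{0\}$, homogeneous of degree zero, and has mean zero on the unit sphere. Put $e(t)=e^{2\pi it}$, $D=2d$ and $P(y)=|y|^{D}$. For $f:\mathbb Z^n\to\mathbb C$ define

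$$
\mathscr Cf(x)=\sup_{\lambda\in\mathbb R}\Big|\sum_{y\in\mathbb Z^n\setminus\{0\}}f(x-y)\,e(\lambda P(y))\,K(y)\Big|.
$$

Define $\mathscr C^*f$ in the same way, with the sum restricted to $0<|y|\le\rho$ and a further supremum over $\rho\ge1$. For $f\in\ell^p$, $p<\infty$, the series converges absolutely, so $\mathscr Cf\le\mathscr C^*f$.

**Theorem 1.** *There is a constant $C=C(n,d,K)$ such that $\|\mathscr Cf\|_2\le\|\mathscr C^*f\|_2\le C\|f\|_2$ for all $f\in\ell^2(\mathbb Z^n)$.*

### Previous work

The real-variable analogue is due to Stein and Wainger [SW]. Pierce posed the discrete problem for $n=d=1$, and Krause and Lacey [KL] treated restricted sets of $\lambda$. The $\ell^2$ bound for $\mathscr C$ is the main theorem of Krause and Roos [KR1]. Their proof has four parts:

1. a single-scale $TT^*$ argument that discards minor-arc $\lambda$;
2. a circle-method approximation of the multiplier, with a Sobolev embedding in $\lambda$ for the error;
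3. a second $TT^*$ argument for complete exponential sums, with separate cases $d=1$ and $d\ge2$;
4. a multi-frequency analysis in three regimes, using [SW], transference, oscillatory integral estimates, the Rademacher–Menshov inequality and averaging modulo a least common multiple.

The sequel [KR2] builds on this proof and uses the Ionescu–Wainger multiplier theorem to reach all $1<p<\infty$. Krause [Kr] extended the result to maximal truncations, general Calderón–Zygmund kernels and all polynomial phases of bounded degree without linear terms. His proof also passes through a circle-method approximation. Chen and Wan [CW] proved variational refinements.

### What is new

Theorem 1 is known. The contribution here is its proof, which consists of the next two propositions.

Let $\|t\|$ be the distance from $t$ to $\mathbb Z$. For real $N\ge1$, the *height* of $\lambda$ at scale $N$ is

$$
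h(\lambda,N)=\min_{q\in\{1,2,\dots\}}\max\{q,\;N^D\|q\lambda\|\}.
$$

It is nondecreasing in $N$, and

$$
1\le h(\lambda,N)\le N^D,\qquad h(a/q,N)=q\quad\text{if }\gcd(a,q)=1\text{ and }N\ge q. \tag{1}
$$

The last statement holds because $N^D\|ra/q\|\ge N^D/q\ge q$ for $1\le r<q$.

A *box* is a product of $n$ intervals of integers. For $H\ge1$ put

$$
A_Hf(x)=\sup\ N^{-n}\Big|\sum_{y\in R}f(x-y)\,e(\lambda P(y))\Big|.
$$

The supremum is over all triples $(\lambda,N,R)$ in which $h(\lambda,N)\ge H$ and $R\subset[-N,N]^n$ is a box. Clearly $A_Hf\le Mf$, where $Mf(x)=\sup_{N\ge1}N^{-n}\sum_{|y|_\infty\le N}|f(x-y)|$ is the Hardy–Littlewood maximal function.

Below, $\lesssim$ hides constants depending only on $n,d,K$ and any subscripts.

**Proposition 2.** *There is $c=c(d)>0$ such that $\|A_Hf\|_2\lesssim H^{-c}\|f\|_2$ for all $H\ge1$.*

**Proposition 3.** *For every $f\in\ell^2$ there are functions $f_1,f_2,\dots$ with $\|f_s\|_2\lesssim\|f\|_2$ such that, pointwise,*

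$$
\mathscr C^*f\lesssim Mf+\sum_{s\ge1}\big(s\,A_{2^{s-1}}f+A_{2^{s-1}}f_s\big).
$$

Theorem 1 follows by taking norms, since $\sum_s s2^{-cs}<\infty$.

Proposition 2 treats all scales and all $\lambda$ at once, so major and minor arcs never have to be separated. The step that allows this is to test the height at the *smallest* scale at which the $TT^*$ kernel is large. In Proposition 3, each long sum over scales telescopes exactly to two averages of $f_s$. This replaces the multi-frequency analysis.

Several ideas are borrowed. The height is essentially the coefficient norm of [Kr], where scales are also grouped by its size. The two-scale $TT^*$ scheme with a small exceptional set is from [SW]. The use of the subleading coefficient of the phase is from [KR1, §4]. The definition of $f_s$ adapts the multiplier factorization in [KR1, §3].

Besides Plancherel's theorem and Poisson summation, the proof of Theorem 1 quotes only two facts, both in [St, Chapters I–III]:

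- the Hardy–Littlewood theorem, which gives that $M$ is bounded on $\ell^p$ for $p>1$;
- the Fourier transform $m=\widehat K$ is bounded, homogeneous of degree zero and smooth away from the origin.

## 2. Two classical lemmas

These are standard forms of lemmas of Vinogradov and Weyl; see [Ta, §1.1]. We include proofs for completeness.

**Lemma 4.** *Let $N\ge1$, $0<\delta\le1$ and $0<\eta\le\delta/8$. Suppose $\|t\theta\|\le\eta$ for at least $\delta N$ integers $t\in[1,N]$. Then $\|r\theta\|\le16\eta/(\delta^2N)$ for some positive integer $r\le1/\delta$.*

*Proof.* Counting $t=0$, there are at least $\delta N+1$ solutions in $[0,N]$. Two of them differ by a positive integer $r\le1/\delta$, and then $\beta:=\|r\theta\|\le2\eta$. We may assume $\beta>0$.

As $t\in[1,N]$ runs through one residue class modulo $r$, the numbers $t\theta$ agree modulo 1 with a progression of step $\pm\beta$ and diameter at most $N\beta/r$. This progression comes within $\eta$ of at most $N\beta/r+2$ integers. It has at most $2\eta/\beta+1\le4\eta/\beta$ terms within $\eta$ of each. Summing over the $r$ classes gives
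$$
\delta N\le4\eta N+8r\eta/\beta .
$$
Since $4\eta\le\delta/2$, we get $\beta\le16r\eta/(\delta N)$. ∎

**Lemma 5.** *For each $k\ge1$ there is $C_k\ge1$ with the following property. Let $N\ge1$, $0<\varepsilon\le1/2$ and $p(t)=\alpha_0+\dots+\alpha_kt^k$ with real coefficients. Suppose $|\sum_{t\in I}e(p(t))|\ge\varepsilon N$ for some interval of integers $I\subset[-N,N]$. Then there is a positive integer $q\le\varepsilon^{-C_k}$ such that*
$$
\|q\alpha_i\|\le\varepsilon^{-C_k}N^{-i}\qquad(1\le i\le k).
$$

*Proof.* We induct on $k$. For $k=1$, sum the geometric series and take $q=1$. Let $k\ge2$, and write $X\preceq Y$ for $X\le\varepsilon^{-O_k(1)}Y$. If $N\preceq1$ then $q=1$ works, so we may assume that $N$ exceeds any fixed power of $1/\varepsilon$.

Squaring the sum gives
$$
\varepsilon^2N^2\le3N+2\sum_{1\le w\le2N}\Big|\sum_{t\in I\cap(I-w)}e\big(p(t+w)-p(t)\big)\Big|.
$$
Thus the inner sum has modulus $\succeq N$ for $\succeq N$ values of $w$. Its phase has degree at most $k-1$, and the coefficient of $t^{k-1}$ is $kw\alpha_k$. By induction and pigeonholing, there is one $q_0\preceq1$ such that $\|w\,kq_0\alpha_k\|\preceq N^{1-k}$ for $\succeq N$ values of $w$. Lemma 4 applies because $N$ is large. It gives $q_1\preceq1$ with $\|q_1\alpha_k\|\preceq N^{-k}$.

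Write $\alpha_k=a/q_1+\nu$ with $|\nu|\preceq N^{-k}$. The function $e(\nu t^k)$ has total variation $\preceq1$ on $[-N,N]$. On the integers, $e(at^k/q_1)=\sum_{b=1}^{q_1}c_b\,e(bt/q_1)$ with $|c_b|\le1$. Summation by parts therefore gives an integer $b$ and an interval $I'\subset I$ such that
$$
\Big|\sum_{t\in I'}e\big(p(t)-\alpha_kt^k+bt/q_1\big)\Big|\succeq N.
$$
This phase has degree at most $k-1$. Let $q_2$ be the integer that the induction hypothesis gives for it. Then $q=q_1q_2$ works. ∎

## 3. Proof of Proposition 2

Since $A_Hf\le Mf$, we may assume $H$ is large in terms of $d$. Put
$$
B=H^{1/(4D)},\qquad \varepsilon=B^{-1/C_D}.
$$
Then $1/B\le\varepsilon\le1/2$ and $H\ge B^8$. By (1), every scale $N$ in the definition of $A_H$ satisfies $N\ge B^4$.

Let $X\subset\mathbb Z^n$ be finite. For each $x\in X$ choose a triple $(\lambda_x,N_x,R_x)$ as in the definition of $A_H$. It suffices to bound, uniformly in these choices, the linear operator $U:\ell^2(\mathbb Z^n)\to\ell^2(X)$ given by
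$$
Uf(x)=N_x^{-n}\sum_{y\in R_x}f(x-y)\,e(\lambda_xP(y)).
$$
The kernel of $UU^*$ is
$$
L(x,z)=(N_xN_z)^{-n}\sum_{y\in R_z\cap(R_x-x+z)}e\big(\lambda_xP(y+x-z)-\lambda_zP(y)\big). \tag{2}
$$

Fix $x\in X$. Write $N=N_x$, $\lambda=\lambda_x$ and $X_x=\{z\in X:N_z\le N\}$. For $z\in X_x$ we have $|L(x,z)|\le3^nN^{-n}$, and $L(x,z)=0$ unless $|x-z|_\infty\le2N$. Call $z\in X_x$ *bad* if $|L(x,z)|>3^n\varepsilon N^{-n}$.

**Claim.** *As $z$ ranges over the bad points, $|x_1-z_1|$ takes fewer than $2N/B$ nonzero values.*

Let $z$ be bad. The box in (2) is a union of at most $(3N_z)^{n-1}$ segments parallel to the first axis. On one of them the sum has modulus at least $\varepsilon N_z$. As a polynomial in $y_1$, $P(y)$ is even and monic of degree $D$. So the phase on this segment is
$$
(\lambda-\lambda_z)\,y_1^D+D\lambda(x_1-z_1)\,y_1^{D-1}+\text{terms of lower degree}.
$$
Since $D-1\ge1$, Lemma 5 controls both displayed coefficients. It gives a positive integer $q_z\le B$ with
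$$
\|q_z(\lambda-\lambda_z)\|\le BN_z^{-D},\qquad \|q_zD\lambda(x_1-z_1)\|\le BN_z^{1-D}. \tag{3}
$$

Suppose the claim fails, and *let $w$ be a bad point with $N_w$ minimal*. By the second inequality in (3) and pigeonholing, there is $q\le B$ such that
$$
\|t\,Dq\lambda\|\le BN_w^{1-D}
$$
for at least $2N/B^2$ integers $t\in[1,2N]$. Apply Lemma 4 on $[1,2N]$ with $\delta=B^{-2}$ and $\eta=BN_w^{1-D}$. This is allowed because $\eta\le B^{-3}\le\delta/8$. We obtain a positive integer $r\le B^2$ with
$$
\|rDq\lambda\|\le8B^5N_w^{1-D}N^{-1}\le8B^5N_w^{-D}.
$$
Put $Q=rDq\,q_w\le DB^4$. By the first inequality in (3),
$$
\|Q\lambda_w\|\le q_w\|rDq\lambda\|+rDq\,\|q_w(\lambda-\lambda_w)\|\le(8B^6+DB^4)N_w^{-D}.
$$
Hence $h(\lambda_w,N_w)\le(8+D)B^6<B^8\le H$. This contradicts the choice of $(\lambda_w,N_w)$ and proves the claim.

By the claim, the number of bad points is at most $(4N/B+1)(5N)^{n-1}\lesssim\varepsilon N^n$. Therefore $\sum_{z\in X_x}|L(x,z)|^3\lesssim\varepsilon N^{-2n}$. For $g\in\ell^2(X)$, extended by zero, Hölder's inequality gives
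$$
\sum_{z\in X_x}|L(x,z)|\,|g(z)|\lesssim\varepsilon^{1/3}\big(M(|g|^{3/2})(x)\big)^{2/3}.
$$
Now $|L(x,z)|=|L(z,x)|$, and every pair satisfies $z\in X_x$ or $x\in X_z$. Using Cauchy–Schwarz and the boundedness of $M$ on $\ell^{4/3}$, we conclude that
$$
\|U^*g\|_2^2\le2\sum_{x\in X}|g(x)|\sum_{z\in X_x}|L(x,z)|\,|g(z)|\lesssim\varepsilon^{1/3}\|g\|_2^2 .
$$
Thus $\|U\|\lesssim\varepsilon^{1/6}=H^{-c}$, with $c=1/(24DC_D)$. ∎

## 4. Proof of Proposition 3

For a function $\phi$ on $\mathbb R^n$, write $\phi_j(y)=2^{-jn}\phi(2^{-j}y)$ and
$$
T_\lambda[\phi]f(x)=\sum_{y\in\mathbb Z^n}f(x-y)\,e(\lambda P(y))\,\phi(y).
$$
Let $\omega(y)=(1+|y|)^{-n-1}$. Summing over dyadic shells shows that $|f|*\omega_j\lesssim Mf$ on $\mathbb Z^n$ for $j\ge0$. Steps 1–3 below are valid for every bounded $f$.

### Step 1. Smooth cutoffs

For a Schwartz function $\phi$ and $j\ge0$,
$$
|T_\lambda[\phi_j]f|\lesssim_\phi A_Hf\qquad\text{whenever }h(\lambda,2^j)\ge H. \tag{4}
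$$
To see this, put $R(t)=\prod_i[\min(0,t_i),\max(0,t_i))$ for $t\in\mathbb R^n$. The fundamental theorem of calculus in each variable gives
$$
\phi(y)=\int_{\mathbb R^n}\mathbf 1_{R(t)}(y)\,\Big(\prod_i(-\operatorname{sgn}t_i)\Big)\,\partial_1\cdots\partial_n\phi(t)\,dt .
$$
The set $2^jR(t)$ lies in $[-N,N]^n$ for $N=2^j(1+|t|)$, and $h(\lambda,N)\ge H$ by monotonicity. So (4) holds with constant $\int(1+|t|)^n|\partial_1\cdots\partial_n\phi(t)|\,dt$.

### Step 2. Decomposing the kernel

Fix a Schwartz function $\varphi$ such that $\widehat\varphi$ is supported in $\{|\xi|<1/2\}$ and equals 1 near the origin. Define $\psi$ by
$$
\widehat\psi(\xi)=m(\xi)\big(\widehat\varphi(\xi)-\widehat\varphi(2\xi)\big),\qquad m=\widehat K .
$$
Then $\psi$ is a Schwartz function, so
$$
|\psi_j(y)|\lesssim\min\big(2^{-jn},\,2^j|y|^{-n-1}\big). \tag{5}
$$
Put $\Psi_{u,v}=\sum_{u\le j<v}\psi_j$. Since $m$ is homogeneous of degree zero,
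$$
\widehat{\Psi_{u,v}}=m\,(\widehat{\varphi_u}-\widehat{\varphi_v}). \tag{6}
$$
Hence $\Psi_{u,v}\to K$ as distributions when $u\to-\infty$ and $v\to\infty$. By (5) the convergence is locally uniform away from the origin, so $K(y)=\sum_{j\in\mathbb Z}\psi_j(y)$ for $y\ne0$.

If $J\ge0$ and $2^J\le\rho<2^{J+1}$, it follows that
$$
\big|K(y)\mathbf 1_{0<|y|\le\rho}-\Psi_{0,J}(y)\big|\lesssim\omega(y)+\omega_J(y)\qquad(y\in\mathbb Z^n). \tag{7}
$$
Indeed, for $0<|y|\le\rho$ sum (5) over $j<0$ and $j\ge J$. For the other $y$, sum it over $0\le j<J$. Consequently
$$
\mathscr C^*f\lesssim Mf+\sup_{\lambda,J}\big|T_\lambda[\Psi_{0,J}]f\big|. \tag{8}
$$

### Step 3. Grouping the scales by height

For $s\ge1$ let
$$
S_sf=\sup\big\{|T_{a/q}[\Psi_{u,v}]f|:\ \gcd(a,q)=1,\ \ 2^{s-1}\le q<2^s,\ \ 2s\le u<v\big\}.
$$
We show that
$$
\mathscr C^*f\lesssim Mf+\sum_{s\ge1}\big(s\,A_{2^{s-1}}f+S_sf\big). \tag{9}
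$$

Fix $\lambda$ and $J$. By monotonicity of the height, the sets
$$
I_s=\{0\le j<J:\ 2^{s-1}\le h(\lambda,2^j)<2^s\},\qquad s\ge1,
$$
are intervals, and they partition $\{0,\dots,J-1\}$. Fix a nonempty $I_s$ and let $b=\max I_s$.

At most $3s$ indices $j\in I_s$ satisfy $j<2s$ or $j>b-s$. By (4), their total contribution to $T_\lambda[\Psi_{0,J}]f$ is $O(sA_{2^{s-1}}f)$. The remaining indices, if there are any, form an interval $u\le j<v$ with $u\ge2s$ and $v-1\le b-s$.

Since $h(\lambda,2^b)<2^s$, there are integers $a,q$ with $1\le q<2^s$ and $|q\lambda-a|<2^{s-Db}$. Cancelling a common factor preserves both inequalities, so we take $\gcd(a,q)=1$. As $D\ge2$,
$$
\sum_{u\le j<v}2^{Dj}|q\lambda-a|\le2^{1+s-Ds}\le2^{1-s}\le1. \tag{10}
$$
In particular $2^{Du}\|q\lambda\|\le1$, and so $q\ge h(\lambda,2^u)\ge2^{s-1}$. Thus $a/q$ is allowed in the definition of $S_s$. Moreover,
$$
\big|e(\lambda P(y))-e(\tfrac aqP(y))\big|\,|\psi_j(y)|\lesssim|q\lambda-a|\,|y|^D|\psi_j(y)|\lesssim2^{Dj}|q\lambda-a|\,\omega_j(y).
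$$
Together with (10), this gives
$$
|T_\lambda[\Psi_{u,v}]f|\le S_sf+O(2^{-s}Mf).
$$
Summing over $s$ and using (8) proves (9).

### Step 4. Telescoping

Let $f\in\ell^2$. It remains to find $f_s$ with $\|f_s\|_2\lesssim\|f\|_2$ and
$$
S_sf\lesssim A_{2^{s-1}}f_s. \tag{11}
$$

Distinct points of $\Gamma=\bigcup_{1\le q<2^s}q^{-1}\mathbb Z^n$ are more than $4^{-s}$ apart. We may therefore define
$$
m^{(s)}(\xi)=\begin{cases}m(\xi-\beta)&\text{if }|\xi-\beta|<4^{-s}/2\text{ for some }\beta\in\Gamma,\\0&\text{otherwise.}\end{cases}
$$
This function is $\mathbb Z^n$-periodic. Define $f_s$ by $\widehat{f_s}=m^{(s)}\widehat f$. By Plancherel's theorem, $\|f_s\|_2\le\|m\|_\infty\|f\|_2$.

Let $a/q,u,v$ be as in the definition of $S_s$, and put $\Phi=\varphi_u-\varphi_v$. Since $u\ge2s$, the support of $\widehat\Phi$ lies in $\{|\xi|<4^{-s}/2\}$. For $\beta\in\Gamma$, Poisson summation shows that the sequence $\Phi(y)e(\beta\cdot y)$ has Fourier transform
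$$
\sum_{k\in\mathbb Z^n}\widehat\Phi(\xi-\beta-k).
$$
Multiplying this by $m^{(s)}(\xi)$ replaces $\widehat\Phi$ by $m\widehat\Phi$, which equals $\widehat{\Psi_{u,v}}$ by (6). Hence convolving $f_s$ with $\Phi(y)e(\beta\cdot y)$ gives the same result as convolving $f$ with $\Psi_{u,v}(y)e(\beta\cdot y)$.

Because $P$ has integer coefficients, the sequence $e(aP(y)/q)$ is $q\mathbb Z^n$-periodic. It is therefore a finite linear combination of characters $e(\beta\cdot y)$ with $\beta\in\Gamma$. By linearity,
$$
T_{a/q}[\Psi_{u,v}]f=T_{a/q}[\varphi_u]f_s-T_{a/q}[\varphi_v]f_s .
$$
By (1), the height of $a/q$ at both scales $2^u$ and $2^v$ is $q\ge2^{s-1}$. So (4) bounds both terms on the right by $O(A_{2^{s-1}}f_s)$. This proves (11), and with it Proposition 3 and Theorem 1. ∎

## 5. Addendum: all exponents

This section is not needed for Theorem 1. It recovers the main theorem of [KR2], with the maximal truncations of [Kr].

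**Theorem 6.** *$\mathscr C^*$ is bounded on $\ell^p(\mathbb Z^n)$ for every $1<p<\infty$.*

We use one more classical fact. Let $K^*g(x)=\sup_\rho|\sum_{0<|y|\le\rho}g(x-y)K(y)|$ be the unmodulated maximal singular integral. For $1<p,r<\infty$,
$$
\Big\|\Big(\sum_i(Mg_i+K^*g_i)^r\Big)^{1/r}\Big\|_p\lesssim_{p,r}\Big\|\Big(\sum_i|g_i|^r\Big)^{1/r}\Big\|_p. \tag{12}
$$
On $\mathbb R^n$ this follows from the Fefferman–Stein inequality, the vector-valued Calderón–Zygmund inequality and Cotlar's inequality [Gr, §§5.3 and 5.6]. To pass to $\mathbb Z^n$, extend each $g_i$ to be constant on the cubes $x+[0,1)^n$. Since $|K(y)|+|y||\nabla K(y)|\lesssim|y|^{-n}$, the quantity $(Mg_i+K^*g_i)(x)$ is at most a constant times its continuous counterpart at every point of that cube.

*Proof of Theorem 6.* We use (9). Interpolating Proposition 2 with $A_H\le M$ gives $\|A_H\|_{p\to p}\lesssim_pH^{-c_p}$ for some $c_p>0$. It remains to show that $\|S_s\|_{p\to p}$ decays exponentially in $s$.

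If $x\equiv x_0\pmod q$, then
$$
T_{a/q}[\Psi_{u,v}]f(x)=(\Psi_{u,v}*g)(x),\qquad g(z)=e\big(aP(x_0-z)/q\big)f(z).
$$
By (7), $|\Psi_{u,v}*g|\lesssim Mg+K^*g$. As $q<2^s$, $a$ and $x_0$ vary, at most $2^{(n+2)s}$ functions $g$ occur, and each satisfies $|g|=|f|$. Bounding the maximum over them by the $\ell^r$ norm and using (12), we get
$$
\|S_sf\|_p\lesssim_{p,r}2^{(n+2)s/r}\|f\|_p\qquad(1<p,r<\infty).
$$
On the other hand, (11) and Proposition 2 give $\|S_s\|_{2\to2}\lesssim2^{-cs}$. Given $p\ne2$, choose $p_1\in(1,\infty)$ so that $p$ lies strictly between $2$ and $p_1$. Interpolating between $2$ and $p_1$, with $r$ sufficiently large, gives the required decay. ∎
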